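# Sharp tube estimates for diffusions under Hörmander conditions of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the probability that a degenerate diffusion stays in an anisotropic tube of radius $\sqrt{R_t}$ around a skeleton path with control $\phi\in L^2$. We assume a weak Hörmander condition of arbitrary order, together with a controllability condition that is void up to order three and cannot be omitted at order four. We prove that the probability lies between $\exp(-C\int(R^{-1}+|\phi|^2))$ and $2\exp(-C^{-1}\int R^{-1})$, with $C$ independent of the coefficients. We then find the exact exponential rate for thin tubes: it is the integral along the skeleton of the principal Dirichlet eigenvalue of a tangent diffusion. No constant rank assumption is made.

## 1. Introduction

Let $X$ be a continuous adapted process in $\mathbb R^n$, and $x$ the skeleton with control $\phi\in L^2([0,T];\mathbb R^d)$:
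$$dX_t=\sum_{i=1}^d\sigma_i(t,X_t)\circ dW^i_t+b(t,X_t)\,dt,\qquad \dot x_t=\sum_{i=1}^d\sigma_i(t,x_t)\phi^i_t+b(t,x_t),\qquad X_0=x_0 .$$

### Known results

Bally, Caramellino and Pigato [BCP], building on [BFM, BC], assume that the $\sigma_i$ and $[\sigma_i,\sigma_j]$ span $\mathbb R^n$ along the skeleton. Let $A_R$ be the matrix with columns $\sqrt R\,\sigma_i$ and $R[\sigma_i,\sigma_j]$, $i\ne j$, and put $|y|_A^2=\langle(AA^T)^{-1}y,y\rangle$. Let $n_t\ge1$ bound the coefficients and their derivatives in a unit neighbourhood of $(t,x_t)$. Let $\lambda_t\in(0,1]$ be a lower bound for the least singular value of $A_1(t,x_t)$. Write $f\in L(\mu,h)$ if $f(t)\le\mu f(s)$ whenever $|t-s|\le h$.

Suppose that $R,|\phi|^2,n_\cdot,\lambda_\cdot\in L(\mu,h)$, and put $\Gamma_t=K(\mu n_t/\lambda_t)^q$. The main theorem of [BCP] is
$$e^{-\int_0^T\Gamma_t(R_t^{-1}+|\phi_t|^2)dt}\le \mathbb P\big(|X_t-x_t|_{A_{R_t}(t,x_t)}\le1\ \ \forall t\le T\big)\le e^{-\int_0^Te^{-\Gamma_t}(R_t^{-1}+|\phi_t|^2)dt},\tag{1}$$
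for $R_t$ below a threshold of the form $e^{-\Gamma_t}\min\big(h,\inf_{\delta\le h}\delta/\int_t^{t+\delta}|\phi|^2\big)$. They give the same bounds for the control distance $d_c$.

Pigato [P] proves the analogue of (1) for $n=2$, $d=1$, when $\sigma$ and $[\sigma,b]$ span and $\partial_\sigma\sigma$ is parallel to $\sigma$. He notes that his technique applies to the chains of [DM], and that a general multidimensional extension looks hard.

Exact rates are known for elliptic diffusions [FK, TW]. For hypoelliptic Brownian motion around a constant path they are known on Carnot groups [CG1] and on $SU(2)$ [CGT]. There are also Onsager–Machlup formulas for other tubes: for a horizontal semi-metric on the Heisenberg group [CG2], and for Euclidean tubes in systems of kinetic type (see [WCD] and its references). I know of no exact rate for the tubes in (1) in general.

### What is new

- Theorem 1 gives two-sided bounds under weak Hörmander conditions of any order, in any dimension, for every $\phi\in L^2$. The constants do not depend on the coefficients.
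- Theorem 2 closes the gap between the two bounds for thin tubes by identifying the exact rate. The bracket structure may change along the skeleton.
- Theorems 3 and 4 apply this to the control distance and to the tubes in (1). In particular, $e^{-\Gamma_t}$ in (1) becomes $1/(K\mu)$, and the exponentially small threshold becomes $h/\Gamma_t$.

Concatenating short-time estimates is the strategy of [BFM, BCP]. Approximation by free nilpotent groups goes back to [RS, BA, KS], and tangent homogeneous spaces are described in [Be].

## 2. Statements

### Notation

Fix $r\ge2$. Give the letter $e_0$ weight 2 and the letters $e_1,\dots,e_d$ weight 1. Let $\mathbb A$ be the free associative algebra on these letters, modulo the words of weight greater than $r$. The remaining words $w$, of weight $|w|\le r$, form an orthonormal basis. The dilations are $\delta_aw=a^{|w|}w$.

Let $\mathfrak g\subset\mathbb A$ be the Lie algebra generated by the letters. Let $\mathfrak n$ be the ideal spanned by $e_1,\dots,e_d$ and all brackets of length at least two. Put $G=\exp\mathfrak g$ and $N=\exp\mathfrak n$. Fix a continuous function $\|\cdot\|\ge0$ on $N$ that vanishes only at $1$ and satisfies $\|\delta_ag\|=a\|g\|$. Its closed balls are compact. For a closed subgroup $H$ put $\|g\|_H=\min_{h\in H}\|hg\|$. A constant is *universal* if it depends only on $n,d,r$ and $\|\cdot\|$.

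Put $V_0=\partial_t+b\cdot\nabla$, $V_i=\sigma_i\cdot\nabla$ and $V_{e_{i_1}\cdots e_{i_k}}=V_{i_1}\cdots V_{i_k}$, and extend linearly to $\mathbb A$. For $\xi\in\mathfrak n$, $V_\xi$ is a spatial vector field. With $p_t=(t,x_t)$ and $\mathrm{id}$ the identity of $\mathbb R^{1+n}$, define
$$E_t\xi=V_\xi(p_t)\in\mathbb R^n,\qquad \Phi_p(g)=(V_g\,\mathrm{id})(p),\qquad \varrho(t,y)=\min\{\|g\|:g\in N,\ \Phi_{p_t}(g)=(t,y)\},$$
where $\min\emptyset=\infty$. Thus $\Phi_p(e^\xi)$ is the Taylor polynomial of the flow $\exp(V_\xi)p$. The set $\{\varrho(t,\cdot)\le\varepsilon\}$ is a ball of the type in [NSW]: it extends a distance $\varepsilon^k$ along the brackets of weight $k$.

Following [S], call a bracket of length at least two *bad* if $e_0$ occurs in it an odd number of times and every other letter an even number of times. Let $\mathfrak i\subset\mathfrak n$ be the ideal of $\mathfrak g$ generated by the bad brackets, and put $I=\exp\mathfrak i$.

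### Hypotheses

For every $t\in[0,T]$ there is $\kappa_t\ge2$ with the following properties.

- **(A1)** The derivatives $\partial_s^j\partial_y^\alpha$ of $b$ and $\sigma_i$ with $2j+|\alpha|\le r+1$ are continuous and bounded by $\kappa_t$ on $\{s\in[0,T],\ |s-t|\le1,\ |y-x_t|\le1\}$.
- **(A2)** $E_t:\mathfrak n\to\mathbb R^n$ has a right inverse of norm at most $\kappa_t$.
- **(A3)** If $\xi\in\mathfrak i$ is homogeneous of weight $k$, then $E_t\xi=E_t\eta$ for some $\eta\in\mathfrak n$ with $|\eta|\le\kappa_t|\xi|$ whose components have weight less than $k$.

Condition (A2) is the weak Hörmander condition of order $r$. Condition (A3) holds in the following cases; in (b) and (c) we take smooth coefficients.

**(a) $r\le3$, with arbitrary drift.** Bad brackets have weight at least 4, so $\mathfrak i=0$. This covers the diffusions of [BCP] and [P], and extends the latter to all dimensions with no condition on $\partial_\sigma\sigma$.

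**(b) Any $r$, with $\sigma_i$ independent of time and $b=\sum\alpha_i(t,x)\sigma_i$.** Let $\mathfrak j\supset\mathfrak i$ be the span of the brackets in $\mathfrak n$ that contain $e_0$. By induction, such a bracket of weight $k$ is a smooth combination of brackets of the $\sigma_i$ of length less than $k$. So (A3) holds even with $\mathfrak j$ in place of $\mathfrak i$.

**(c) Kolmogorov chains of any length $m$.** Here $x=(x^1,\dots,x^m)\in(\mathbb R^d)^m$ and the noise acts nondegenerately on $x^1$ only. For $j\ge2$, $b^j$ depends on $(t,x^{j-1},\dots,x^m)$ and $\partial b^j/\partial x^{j-1}$ is invertible. Take $r=\max(2,2m-1)$. By induction, a bracket containing $e_0$ exactly $k$ times has components only in the first $k+1$ blocks. These blocks are spanned by the $\mathrm{ad}_{V_0}^lV_i$ with $l\le k$, of weight at most $2k+1$. If the bracket has at least two other letters, its weight is at least $2k+2$. This gives (A3).

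### Results

**Theorem 1.** *There are universal constants $C,q$ with the following property. Assume (A1)–(A3), and let $R$ be 1-Lipschitz with $0<R_t\le\kappa_t^{-q}$. Then*
$$\exp\Big(-C\int_0^T\Big(\frac1{R_t}+|\phi_t|^2\Big)dt\Big)\le\mathbb P\big(\varrho(t,X_t)\le\sqrt{R_t}\ \ \forall t\le T\big)\le2\exp\Big(-\frac1C\int_0^T\frac{dt}{R_t}\Big).$$
*The upper bound does not need (A3), and it also holds for the radius $2\sqrt{R_t}$.*

The factor 2 can be absorbed once $\int dt/R_t$ is large. Some such proviso is needed in (1) as well, since for Brownian motion the probability is $1-o(T/R)$ as $T/R\to0$.

Let $B$ be a Brownian motion in $\mathbb R^d$. Let $S$ be the $G$-valued solution of $dS=S(e_0\,ds+\sum e_i\circ dB^i)$ with $S_0=1$. For $g\in N$ put
$$\theta_sg=e^{-se_0}ge^{se_0},\qquad Z^g_s=e^{-se_0}gS_s=\theta_s(g)Z_s,\qquad Z=Z^1 .$$
Then $Z^g$ is a diffusion on $N$, solving $dZ^g=(Z^ge_0-e_0Z^g)ds+\sum Z^ge_i\circ dB^i$. The process $(\delta_aZ^g_{s/a^2})_s$ has the law of $Z^{\delta_ag}$.

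The exact rate depends on the shape of the tube, so we allow general shapes. Call $\nu(t,y)\in[0,\infty]$ *admissible* if the sets $\{\nu\le\varepsilon\}$ are closed for small $\varepsilon$ and the following hold.

- **(G1)** For some $K\ge1$, we have $K^{-1}\varrho\le\nu\le K\varrho$ wherever $\min(\varrho,\nu)\le1/K$.
- **(G2)** For a.e. $t$ there is a continuous function $\hat\nu_t$ on $N$ such that $\varepsilon^{-1}\nu(\Phi_{p_{t+\varepsilon^2s}}(\delta_\varepsilon g))\to\hat\nu_t(g)$ as $\varepsilon\to0$, locally uniformly in $(s,g)\in[0,\infty)\times N$.

**Theorem 2.** *Assume (A1)–(A3) with $\sup_t\kappa_t<\infty$. Then $\varrho$ is admissible. For every admissible $\nu$, the limit*
$$\Lambda_t=-\lim_{s\to\infty}\frac1s\log\mathbb P\Big(\max_{u\le s}\hat\nu_t(Z_u)\le1\Big)$$
*exists in $(0,\infty)$ for a.e. $t$ and defines a bounded measurable function. For every continuous $a:[0,T]\to(0,\infty)$,*
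$$\lim_{\varepsilon\to0}\varepsilon^2\log\mathbb P\big(\nu(t,X_t)\le\varepsilon a_t\ \ \forall t\le T\big)=-\int_0^T\frac{\Lambda_t}{a_t^2}\,dt .$$

The proof identifies $\Lambda_t$ as the principal Dirichlet eigenvalue, in $\{\hat\nu_t<1\}$, of the diffusion induced by $Z$ on an $n$-dimensional quotient $H_t\backslash N$.

**Theorem 3 (control distance).** *Let the $\sigma_i$ be independent of time. Assume (A1), (A2), and (A3) with $\mathfrak j$ in place of $\mathfrak i$; the last condition is void for $r=2$ and holds in case (b). Then the two-sided estimate of Theorem 1 holds with $d_c(x_t,X_t)$ in place of $\varrho(t,X_t)$, with $C,q$ depending only on $n,d,r$.*

*If $\sup\kappa_t<\infty$, then $d_c(x_t,y)$ is admissible. In that case $\Lambda_t$ is the first Dirichlet eigenvalue of $-\frac12\sum\hat\sigma_i^2$ in the unit ball of the nilpotent approximation $(\hat\sigma_i)$ at $x_t$.*

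**Theorem 4 (the tubes of [BCP]).** *Let $r=2$. Assume (A1) with bound $n_t$, let $\lambda_t$ be as in Section 1, and let $R,n_\cdot,\lambda_\cdot\in L(\mu,h)$ be measurable. Let $\phi\in L^2$ be arbitrary. There are $K,q$ depending only on $n,d$ such that, if $0<R_t\le h/\Gamma_t$ and $h\le1$, then*
$$e^{-\int_0^T(\Gamma_t/R_t+K|\phi_t|^2)dt}\le\mathbb P\big(|X_t-x_t|_{A_{R_t}(t,x_t)}\le1\ \ \forall t\le T\big)\le2\,e^{-\frac1{K\mu}\int_0^Tdt/R_t}.$$

*For $R_t=\varepsilon^2a_t^2$ with $a>0$ continuous, $\varepsilon^2$ times the logarithm of this probability tends to $-\int_0^T\Lambda_ta_t^{-2}dt$. Here $\Lambda_t$ is the exponential decay rate of the probability that*
$$Y_s=\sigma B_s+\Pi\sum_{i,j}\partial_{\sigma_i}\sigma_j\int_0^sB^i\circ dB^j$$
*stays in the ellipsoid $\{|y|_{(\sigma,\Pi\sigma^{[2]})}\le1\}$. The coefficients are frozen at $p_t$, the matrix $\sigma^{[2]}$ has columns $[\sigma_i,\sigma_j]$, $i\neq j$, and $\Pi$ is the orthogonal projection onto $(\operatorname{Im}\sigma)^\perp$.*

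The threshold in (1) forces $|\phi_t|^2\le1/R_t$ a.e. So nothing is lost by omitting the energy from our upper bounds.

**Example: change of regime.** Take the Grushin fields $\sigma_1=\partial_1$ and $\sigma_2=x^1\partial_2$, with any smooth drift. Where $x^1_t\ne0$, Theorem 4 gives $\Lambda_t=j_0^2/2$, with $j_0$ the first zero of the Bessel function $J_0$. Where $x^1_t=0$, $\Lambda_t$ is the first Dirichlet eigenvalue of $-\frac12(\partial_1^2+y_1^2\partial_2^2)$ in $\{y_1^2+y_2^2/2<1\}$.

**Example: (A3) cannot be omitted.** Let $dX^1=dW^1$ and $dX^2=(X^1)^2dt+(X^1)^4dW^2$, with $x\equiv0$ and $r=4$. Then (A1), (A2) and even the strong Hörmander condition hold. A tube of radius $\varepsilon$, for $\varrho$ or for $d_c$, forces $\max|W^1|\le C\varepsilon$ and $X_T^2\le C\varepsilon^4$.

Put $m=\int_0^T(W^1)^2dt$. The formula $\mathbb Ee^{-\beta^2m/2}=(\cosh\beta T)^{-1/2}$ gives $\mathbb P(m\le\varepsilon^3)\le\sqrt2e^{-T^2/(8\varepsilon^3)}$. Given $W^1$ with $\max|W^1|\le C\varepsilon$, the variable $X^2_T$ is Gaussian with mean $m$ and variance at most $C^6\varepsilon^6m$. If $m>\varepsilon^3$, it is at most $m/2$ with probability at most $e^{-c/\varepsilon^3}$. So the tube probability is $O(e^{-c/\varepsilon^3})$, and the lower bound of Theorem 1 fails.

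## 3. Local analysis

By (A1), the equation has a unique maximal solution in the neighbourhood $\bigcup_t\{|s-t|<1,\ |y-x_t|<1\}$ of the skeleton. This solution is Markov, and $X$ agrees with it until it leaves that neighbourhood. All our tubes lie inside the neighbourhood. We write $\mathbb P_{t,y}$ for the law of the solution started at $(t,y)$; events are understood to include survival.

Universal constants will be obtained by contradiction. A *fine sequence* is a sequence, indexed by $k$, of the following data:

- coefficients and a skeleton satisfying (A1) and (A2);
- a scale $\varepsilon>0$;
- a time window $[t,t']\subset[0,T]$ of length at most $M\varepsilon^2$, with $M$ fixed.

We require $\kappa^q\varepsilon\to0$ for every $q$, where $\kappa=\sup_{[t,t']}\kappa_u$. For instance, it suffices that $\varepsilon\le\kappa^{-k}$. The index $k$ is usually suppressed, and assertions are meant for large $k$.

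Write $O^*(\varepsilon^m)$ for a quantity bounded by $\kappa^q\varepsilon^m$ with $q$ independent of $k$. Put
$$p\cdot g=\Phi_p(\delta_\varepsilon g).$$
Write $p\approx p'$ if $p$ and $p'$ have the same time coordinate and $p-p'=O^*(\varepsilon^{r+1/2})$. In this section all points have times in the window and lie within $O^*(\varepsilon)$ of some $p_u$ with $u\in[t,t']$.

**Lemma 1 (composition).** *Uniformly for $g,g'$ in compact subsets of $G$, we have $(p\cdot g)\cdot g'\approx p\cdot(gg')$, and $p\approx p'$ implies $p\cdot g\approx p'\cdot g$.*

*Proof.* Let $f=V_w\mathrm{id}$ and $m=r-|w|$. By (A1), the derivatives of $f$ with $1\le 2j+|\alpha|\le m+2$ are $O^*(1)$. This gives the second assertion.

Regard $\varepsilon$ for a moment as an indeterminate. Modulo $\varepsilon^{m+1}$, the operator $V_{\delta_\varepsilon g}$ is the exponential of a derivation. So the functional $f\mapsto V_{\delta_\varepsilon g}f(p)$ is multiplicative modulo $\varepsilon^{m+1}$. It also depends only on the Taylor polynomial $Q$ of $f$ at $p$ of degree $m$, with time counted twice. Hence it equals $Q(p\cdot g)$ modulo $\varepsilon^{m+1}$.

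The increment $p\cdot g-p$ is $O(\varepsilon^2)$ in time and $O^*(\varepsilon)$ in space. Taylor's formula therefore gives
$$f(p\cdot g)=\sum_{|v|\le m}\varepsilon^{|v|}g^vV_vf(p)+O^*(\varepsilon^{m+1}),$$
where $g^v$ is the coefficient of the word $v$ in $g$. Multiply by $\varepsilon^{|w|}g'^w$ and sum over $w$. ∎

**Lemma 2 (Taylor expansions).**

*(a) Start $X$ at $p=(t,y)$, with $y-x_t=O^*(\varepsilon)$, and realise $W_{t+\varepsilon^2s}-W_t=\varepsilon B_s$. The supremum of $|(t+\varepsilon^2s,X_{t+\varepsilon^2s})-p\cdot S_s|$ over the window, up to the time when $|X-x_t|$ reaches 1, is $O^*(\varepsilon^{r+1})$ in $L^2$. Consequently, along a subsequence, almost surely $(t+\varepsilon^2s,X_{t+\varepsilon^2s})\approx p\cdot S_s$ uniformly over the whole window.*

*(b) If $\int_t^{t'}|\phi|=o(\varepsilon)$, then $p_{t+\varepsilon^2s}\approx p_t\cdot\gamma_s$, where $\gamma_s\in e^{se_0}N$ and $\gamma_s-e^{se_0}\to0$ uniformly.*

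*Proof.* Let $\mathcal R_m(f)$ be the value of $f$ along the space-time process, minus $\sum_{|w|\le m}\varepsilon^{|w|}S^w_sV_wf(p)$. The sum is empty for $m<0$. Put $\mathcal L=V_0+\frac12\sum V_i^2$. In Itô form, $dS=S(e_0+\frac12\sum e_i^2)ds+\sum Se_i\,dB^i$. So Itô's formula gives, for $m\ge0$,
$$\mathcal R_m(f)=\varepsilon\sum_i\int_0^s\mathcal R_{m-1}(V_if)\,dB^i+\varepsilon^2\int_0^s\mathcal R_{m-2}(\mathcal Lf)\,du .$$
Start from $f=\mathrm{id}$ and $m=r$. Condition (A1) justifies every application of this identity, and the terms with $m<0$ are $O^*(1)$. Doob's inequality and induction give the $L^2$ bound.

The error thus exceeds $\varepsilon^{r+1/2}$ with probability tending to 0, and Borel–Cantelli applies along a subsequence. When the error is that small, $X$ stays within $O^*(\varepsilon)$ of $x_t$ and is not stopped.

For (b), let $\dot\gamma=\gamma(e_0+\varepsilon\sum\phi^i_{t+\varepsilon^2s}e_i)$ with $\gamma_0=1$. Use the same recursion, with $V_0$ for $\mathcal L$ and $\varepsilon\phi\,ds$ for $dB$. The total variation of $\varepsilon\phi\,ds$ tends to 0. ∎

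**Lemma 3 (correction).** *There is a universal $q$ such that, if $\xi\in\mathfrak n$, $v\in\mathbb R^n$ and $|\xi|,|v|\le\kappa_u^{-q}$, then*
$$\Phi_{p_u}(e^\xi)+v=\Phi_{p_u}(e^{\xi'})\quad\text{for some }\xi'\in\mathfrak n\text{ with }|\xi'-\xi|\le2\kappa_u|v| .$$
*In particular, if $p\approx p_u\cdot g$ with $g$ bounded in $N$, then $p=p_u\cdot g'$ with $g'\in N$ and $g'-g=O^*(\varepsilon^{1/2})$.*

*Proof.* The map $F(\xi)=\Phi_{p_u}(e^\xi)-p_u$ is polynomial, its coefficients are bounded by a power of $\kappa_u$, and $DF(0)=E_u$. Let $J$ be the right inverse from (A2). For large $q$, the derivative of $z\mapsto F(\xi+Jz)$ is within $1/2$ of the identity on $\{|z|\le2|v|\}$. The contraction principle gives $\xi'$. For the last assertion, use that $\delta_{1/\varepsilon}$ has norm at most $\varepsilon^{-r}$. ∎

**Lemma 4 (blow-up).** *Let $t'=t+M\varepsilon^2$ and $\int_t^{t'}|\phi|=o(\varepsilon)$. Start $X$ at $p_t\cdot g_k$, where $g_k\to g$ in $N$. Along a subsequence, almost surely for large $k$,*
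$$(t+\varepsilon^2s,X_{t+\varepsilon^2s})=p_{t+\varepsilon^2s}\cdot z_k(s),\qquad z_k(s)\in N,\qquad z_k\to Z^g\text{ uniformly on }[0,M].$$

*Proof.* By Lemmas 1 and 2,
$$(t+\varepsilon^2s,X_{t+\varepsilon^2s})\approx p_t\cdot(g_kS_s)\approx p_{t+\varepsilon^2s}\cdot(\gamma_s^{-1}g_kS_s).\tag{2}$$
Now apply Lemma 3. ∎

Put $\mathfrak k_{u,\varepsilon}=\ker(E_u\delta_\varepsilon)$, a subspace of $\mathfrak n$ of codimension $n$. By compactness of the Grassmannian, every sequence of these subspaces has a convergent subsequence.

**Lemma 5 (fibres).** *Let $p=p_u$, with $u=u_k$ in the window, and suppose that $\mathfrak k_{u,\varepsilon}\to\mathfrak h$. Put $H=\exp\mathfrak h$, and let $g_k\to g$ in $N$.*

*(a) $H$ is the set of limits of sequences $h_k\in N$ with $p\cdot h_k\approx p$. It is a subgroup. Under (A3) it contains $I$.*

*(b) If $g'_k\to g'$ in $N$ and $p\cdot g_k'\approx p\cdot g_k$, then $g'\in Hg$.*

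*(c) If $h\in H$, there are $g'_k\to hg$ in $N$ with $p\cdot g_k'=p\cdot g_k$.*

*(d) $\varepsilon^{-1}\varrho(p\cdot g_k)\to\|g\|_H$.*

*Proof.* Let $\xi$ be bounded in $\mathfrak n$ and put $\zeta=\delta_\varepsilon\xi$. Write $e^\zeta-1=\zeta c$, where $c$ is $\sum_{j\ge0}\zeta^j/(j+1)!$ truncated at weight $r-1$. Apply the vector field $V_\zeta$ to the function $V_c\,\mathrm{id}$, whose spatial derivative is $\mathrm{Id}+O^*(\varepsilon)$. The terms of weight greater than $r$ are $O^*(\varepsilon^{r+1})$, so
$$p\cdot e^\xi-p=(\mathrm{Id}+O^*(\varepsilon))\,E_u\delta_\varepsilon\xi+O^*(\varepsilon^{r+1}).$$
Hence $\xi\in\mathfrak k_{u,\varepsilon}$ implies $p\cdot e^\xi\approx p$. Conversely, $p\cdot e^\xi\approx p$ implies $\operatorname{dist}(\xi,\mathfrak k_{u,\varepsilon})\le|\delta_{1/\varepsilon}JE_u\delta_\varepsilon\xi|\to0$. This proves the description of $H$. By Lemma 1, $H$ is closed under products, and it is clearly closed under inverses.

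If $\xi\in\mathfrak i$ has weight $j$ and $\eta$ is given by (A3), then $\xi-\varepsilon^j\delta_{1/\varepsilon}\eta$ lies in $\mathfrak k_{u,\varepsilon}$ and tends to $\xi$. So $I\subset H$.

For (b), Lemma 1 gives $p\cdot(g_k'g_k^{-1})\approx p$. For (c), take $h_k\to h$ as in (a). Then $p\cdot g_k\approx p\cdot(h_kg_k)$, and Lemma 3 applies. In (d), part (c) bounds the upper limit. Part (b), applied to convergent subsequences of minimisers, bounds the lower limit. ∎

## 4. Proof of Theorem 1

We use the following special case of Sussmann's theorem [S]. Consider a smooth system $\dot z=f_0+\sum\psi^if_i$ with $|\psi^i|\le1$. Suppose that $f_0$ and all bad brackets vanish at a point $o$, and that the Lie algebra generated by the fields has full rank there. Then a neighbourhood of $o$ is reachable from $o$ in time at most 1.

**Lemma 6 (steering).** *There are universal $M_0,L\ge1$ such that, for every $g$ with $\|g\|\le1$, the system $\dot z=ze_0-e_0z+\sum\psi^ize_i$ can be steered from $g$ into $I$, and from $1$ into $Ig$, in time $M_0$ and within $\{\|z\|<L\}$.*

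*Proof.* The system descends to $N/I$, and its drift vanishes at the identity. The bracket of the drift with the field $z\mapsto z\xi$ is $z\mapsto z[e_0,\xi]$. So the iterated brackets are the left-invariant fields of the corresponding elements of $\mathfrak n/\mathfrak i$. They span, and the bad ones vanish. The same holds for the time-reversed system.

By Sussmann's theorem, some neighbourhood of the identity can be reached from the identity, and steered to it, in time 1. Dilate this neighbourhood until it contains the image of $\{\|g\|\le1\}$. The times and controls are bounded, so the paths in $N$ are bounded. ∎

**Lemma 7.** *If $H=\exp\mathfrak h$ is a proper subgroup of $N$, there is a continuous homomorphism $\chi:N\to\mathbb R$, vanishing on $H$, such that $\chi(Z_1)$ is a nondegenerate Gaussian variable.*

*Proof.* Since $\mathfrak n$ is nilpotent, $\mathfrak h+[\mathfrak n,\mathfrak n]\ne\mathfrak n$. Take a nonzero linear form $\chi'$ vanishing on this subspace, and put $\chi=\chi'\circ\log$. The process $U_s=\theta_{1-s}Z_s$ solves $dU=\sum U\,\theta_{1-s}(e_i)\circ dB^i$. Hence
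$$\chi(Z_1)=\sum_i\int_0^1\chi'(\theta_{1-s}e_i)\,dB^i_s.$$
The variance is positive, because the elements $\mathrm{ad}_{e_0}^je_i$ with $j\ge0$, $i\ge1$ generate $\mathfrak n$. ∎

**Lemma 8 (one step).** *There are universal $c\in(0,\frac12]$ and $\eta,q>0$ such that the following hold whenever $\varepsilon\le\kappa_u^{-q}$ for all $u\in[t,t']$.*

*(a) Assume (A3). If $t'=t+M_0\varepsilon^2$, $\int_t^{t'}|\phi|\le\eta\varepsilon$ and $\varrho(t,y)\le\varepsilon$, then*
$$\mathbb P_{t,y}\big(\varrho(u,X_u)\le L\varepsilon\text{ on }[t,t'],\ \ \varrho(t',X_{t'})\le\varepsilon/2\big)\ge c .$$

*(b) If $t'=t+\varepsilon^2$ and $\varrho(t,y)\le4\varepsilon$, then $\mathbb P_{t,y}(\varrho(t',X_{t'})\le4\varepsilon)\le1-c$, for every $\phi$.*

*Proof.* (a) For $\|g\|\le1$, consider the event
$$\Big\{\max_{s\le M_0}\|Z^g_s\|<L,\ \ \|Z^g_{M_0}\|_I<1/2\Big\}.$$
Its probability is positive by Lemma 6 and the support theorem [SV]. It is lower semicontinuous in $g$, hence at least some $2c>0$.

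If (a) fails for this $c$ and all $\eta,q$, there is a fine sequence of counterexamples with $\int_t^{t'}|\phi|=o(\varepsilon)$. Write $(t,y)=p_t\cdot g_k$ with $\|g_k\|\le1$. Pass to a subsequence along which $g_k\to g$, the subspaces $\mathfrak k_{t',\varepsilon}$ converge, and Lemma 4 applies. By Lemma 4 and Lemma 5(a),(d), almost surely on the displayed event, the event in (a) occurs for all large $k$. By Fatou's lemma its probability has lower limit at least $2c$, a contradiction.

(b) Otherwise there is a fine sequence along which the probability tends to 1. Pass to a subsequence along which the event almost surely occurs for large $k$, Lemma 2(a) applies, and $\mathfrak k_{t',\varepsilon}\to\mathfrak h$. For almost every $\omega$ we then have $(t,y)\cdot S_1(\omega)\approx p_{t'}\cdot g_k(\omega)$ with $\|g_k(\omega)\|\le4$. In particular $y-x_{t'}=O^*(\varepsilon)$, and Lemma 1 gives
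$$p_{t'}\cdot\big(g_k(\omega)Z_1(\omega)^{-1}\big)\approx(t,y)\cdot e^{e_0}.$$
The right side does not depend on $\omega$. Take two outcomes $\omega,\omega'$ and a subsequence along which $g_k(\omega)$ and $g_k(\omega')$ converge. With $\chi$ from Lemma 7, Lemma 5(b) yields
$$|\chi(Z_1(\omega))-\chi(Z_1(\omega'))|\le2\max_{\|g\|\le4}|\chi(g)| .$$
This is impossible for a nondegenerate Gaussian variable. ∎

The next lemma removes all regularity assumptions on the control.

**Lemma 9 (time grid).** *Let $0\le f\in L^2[0,T]$. Then $[0,T]$ can be partitioned into at most $1+C\int f^2$ intervals $\Delta$, with $C$ absolute, so that $\int_\Delta f\le|\Delta|^{1/2}$ and each interval is at least half as long as the one before it.*

*Proof.* We work backwards from $t_0=T$, with $\ell_0=T$. If $t_{j-1}>0$, try the lengths $\ell=2^{-i}\min(2\ell_{j-1},t_{j-1})$ for $i=0,1,\dots$. Let $\ell_j$ be the first with $\int_{t_{j-1}-\ell}^{t_{j-1}}f\le\sqrt\ell$; it exists by Cauchy–Schwarz. Put $t_j=t_{j-1}-\ell_j$, and let $i_j$ be the number of rejected trials. It remains to count the steps.

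Let $k_j$ be the least integer $k\ge0$ with $t_j\le2^{k+1}\ell_j$. Then $k_0=0$ and $t_{j-1}\le2^{k_{j-1}+i_j}\ell_j$. If $t_j>0$, this exponent is at least 1, and so $k_j\le k_{j-1}+i_j-1$. Hence there are at most $1+\sum i_j$ steps.

Fix $\lambda\in2^{\mathbb Z}$. Each step rejects at most one length in $(\lambda,2\lambda]$, and if step $j$ does so, then $\ell_{j-1}>\lambda/2$. The corresponding intervals $(t_{j-1}-\lambda/2,t_{j-1})$ are therefore disjoint. They lie in rejected intervals, so the uncentred maximal function $f^*$ exceeds $(2\lambda)^{-1/2}$ on them. By the Hardy–Littlewood inequality,
$$\sum_ji_j\le\sum_{\lambda\in2^{\mathbb Z}}\frac2\lambda\,\big|\{(f^*)^2>1/(2\lambda)\}\big|\le8\int(f^*)^2\le C\int f^2 .\qquad∎$$

**Upper bound.** Put $t_0=0$, $\varepsilon_j^2=R_{t_j}/2$ and $t_{j+1}=t_j+\varepsilon_j^2$. On $[t_j,t_{j+1}]$ we have $\varepsilon_j^2\le R\le3\varepsilon_j^2$. So each window contributes at most 1 to $\int dt/R$, and at least $\int_0^Tdt/R_t-1$ windows lie entirely in $[0,T]$. Also $2\sqrt R\le4\varepsilon_j$ on the window. Lemma 8(b) and the Markov property give the bound $(1-c)^{\int dt/R-1}\le2e^{-c\int dt/R}$.

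**Lower bound.** Let $P$ be the tube probability and put $\mathcal E=\int_0^T(R^{-1}+|\phi|^2)dt$. Apply Lemma 9 to
$$f=\sqrt{M_0}\,|\phi|/\eta+\sqrt{(1+L^2)/R}.$$
Write $|\Delta|=M_0\varepsilon^2$ for an interval of the partition. Then $\int_\Delta|\phi|\le\eta\varepsilon$. Also $(1+L^2)|\Delta|\le\max_\Delta R\le\min_\Delta R+|\Delta|$, so $L\varepsilon\le\sqrt R$ on $\Delta$. The scale of the next interval is at least $\varepsilon/\sqrt2$. Hence Lemma 8(a) can be iterated, and $P\ge c^{1+C\mathcal E}$.

It remains to show that $P\ge1-C\mathcal E$ when $\mathcal E$ is small and $q$ is large. If this fails, there is a fine sequence with window $[0,T]$ and $\varepsilon^2=\min R$, along which $\mathcal E\to0$ and $(1-P)/\mathcal E\to\infty$. Indeed $T/(\varepsilon^2+T)\le\mathcal E$, so $T\le2\mathcal E\varepsilon^2$. This also gives $\int_0^T|\phi|=o(\varepsilon)$.

For fixed $\alpha>0$, Doob's inequality gives $\mathbb P(\max_{s\le2\mathcal E}|S_s-1|>\alpha)=O(\mathcal E)$. By Lemma 2(a) at scale $\sqrt T$, the Taylor error exceeds $\varepsilon^{r+1/2}$ with probability $O^*(\varepsilon)(T/\varepsilon^2)^{r+1}=O(\mathcal E)$. If $\alpha$ is small, then outside these two events (2) and Lemma 3 give $\varrho(u,X_u)\le\varepsilon$ on $[0,T]$. So $1-P=O(\mathcal E)$, a contradiction. ∎

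## 5. The tangent diffusion

Concatenating upper bounds requires a supremum over starting points. Concatenating lower bounds requires a return to the centre. We show that both have the same exponential rate, although the process need not be reversible and the domain need not be regular.

**Proposition 10.** *Let $H=\exp\mathfrak h\supset I$ be a subgroup of codimension $n$, invariant under all $\delta_a$ and $\theta_s$. Let $v$ be continuous on $N$, with $v(\delta_ag)=av(g)$, $v(hg)=v(g)$ for $h\in H$, and $K^{-1}\|g\|_H\le v(g)\le K\|g\|_H$. For $0<\beta\le1/(2KL)$ put*
$$u^+(s)=\sup_g\mathbb P\Big(\max_{[0,s]}v(Z^g)\le1\Big),\qquad u^-(s)=\inf_{\|g\|\le\beta}\mathbb P\Big(\max_{[0,s]}v(Z^g)<1,\ \|Z^g_s\|_H<\beta\Big).$$
*Then $-s^{-1}\log u^+(s)$ and $-s^{-1}\log u^-(s)$ converge to the same limit $\Lambda\in(0,\infty)$.*

*Proof.* Since $Z^{hg}_s=\theta_s(h)Z^g_s$, the process descends to a diffusion $Y$ on $H\backslash N$. This manifold is diffeomorphic to $\mathbb R^n$, and the dilations act on it. The sets $D=\{v<1\}$ and $U=\{\|\cdot\|_H<\beta\}$ are open and relatively compact in it.

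For $A$ compact and $O$ open, write $A\leadsto O$ if, for some $s>0$,
$$\inf_{y\in A}\mathbb P_y\big(Y_{[0,s]}\subset D,\ Y_s\in O\big)>0 .$$
The probability is lower semicontinuous in $(y,s)$, so pointwise positivity suffices. By the Markov property, $A\leadsto O$ and $\bar O\leadsto O'$ imply $A\leadsto O'$.

*Step 1: moves near the centre.* Dilate Lemma 6 by $\beta$. We can then steer any point of $\bar U$ to the origin, rest there, and steer to any point of $\bar U$, all within $D$. By the support theorem, $\bar U\leadsto O$ for every open $O$ that meets $U$. Any time $s\ge s_0=2M_0\beta^2$ will do, and the lower bound is uniform for $s$ in compact subsets of $[s_0,\infty)$.

The function $u^+$ is submultiplicative, so $\Lambda=-\lim s^{-1}\log u^+(s)$ exists. Iterating $\bar U\leadsto U$ shows that $\Lambda<\infty$. The homomorphism $\chi$ of Lemma 7 is bounded on $\{v\le1\}$, and $\chi(Z_1^g)=\chi(\theta_1g)+\chi(Z_1)$. Hence $u^+(1)<1$ and $\Lambda>0$.

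*Step 2: the spectral radius.* The noise fields of $Y$ and their brackets with one another and with the drift are the fields of the transitive right action of $N$. By Hörmander's theorem in the form of [IK], $Y$ has a transition density that is smooth in all variables for positive time.

Let $Q_s$ be the transition kernel of $Y$ killed on leaving $D$. Then $Q_1$ has a bounded density. Moreover $y\mapsto Q_1(y,\cdot)$ is continuous on $D$ in total variation. To see this, suppress the killing before time $h$. This changes the measure by at most the probability of leaving $D$ by time $h$, which tends to 0 locally uniformly as $h\to0$. The modified measure is continuous in $y$ by Scheffé's lemma.

Therefore $Q_2=Q_1Q_1$ has a bounded density $k(y,y')$ that is continuous in $y\in D$, uniformly in $y'$. In particular $Q_2$ is a Hilbert–Schmidt operator on $L^2(D)$, and it maps $L^2(D)$ boundedly into the bounded functions. Its spectral radius is thus $\lim_m(\sup_yQ_{2m}(y,D))^{1/m}$. By scaling, for every $a<1$,
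$$u^+(s/a^2)\le\sup_yQ_s(y,D)\le u^+(s).$$
So the spectral radius is $e^{-2\Lambda}$. In this sense $\Lambda$ is the principal Dirichlet eigenvalue.

*Step 3: a nearly optimal loop.* Fix $\alpha>0$. Let $O_1,\dots,O_J$ be the open dyadic cubes of a given size whose closures lie in $D$. Put $a_{ij}=\inf_{y\in\bar O_i}Q_2(y,O_j)$, and consider the kernel
$$\sum_{i,j}a_{ij}|O_j|^{-1}1_{O_i}(y)1_{O_j}(y').$$
As the size tends to 0, the cell averages of $k$ tend to $k$ in $L^2(D\times D)$. By the continuity in Step 2, their difference from the displayed kernel tends to 0 boundedly and pointwise. So the associated operators converge to $Q_2$ in norm.

The spectral radius is continuous at compact operators, since their nonzero spectral points are isolated. For small cubes, the nonnegative matrix $\mathbf a=(a_{ij})$ therefore has spectral radius greater than $e^{-2(\Lambda+\alpha)}$. That radius equals $\limsup_m(\operatorname{tr}\mathbf a^m)^{1/m}$. Hence $(\mathbf a^m)_{ii}\ge e^{-2m(\Lambda+\alpha)}$ for some $i$ and $m\ge1$. With $O=O_i$ and $\tau=2m$, the Markov property gives
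$$\inf_{y\in\bar O}Q_\tau(y,O)\ge e^{-(\Lambda+\alpha)\tau}.\tag{3}$$

*Step 4: joining the loop to the centre.* The function $(y,a)\mapsto Q_\tau(y,\delta_aO)$ is lower semicontinuous and positive on $\bar O\times\{1\}$. So $\bar O\leadsto\delta_aO$ for $a$ near 1. By scaling, $\delta_a\bar O\leadsto\delta_{a'}O$ whenever $a\le1$ and $a'/a$ lies in a fixed neighbourhood of 1. Chaining these moves gives $\bar O\leadsto\delta_aO$ and $\delta_a\bar O\leadsto O$ for all $a\in(0,1]$.

For small $a$ we have $\delta_aO\subset U$. With Step 1, this gives $\bar U\leadsto O$ and $\bar O\leadsto U$.

For large $s$, go from $\bar U$ to $O$, repeat (3) at most $s/\tau$ times, and return to $U$. Choose the number of repetitions so that the remaining time lies in $[s_0,s_0+\tau]$, and fill that time by Step 1. This gives $u^-(s)\ge c_\alpha e^{-(\Lambda+\alpha)s}$. Since $u^-\le u^+$ and $\alpha$ is arbitrary, the proof is complete. ∎

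## 6. Proof of Theorem 2

The data are now fixed. For fixed $t<T$ and $M$, every sequence $\varepsilon\to0$ with windows $[t,t+M\varepsilon^2]$ is fine. By Cauchy–Schwarz, $\int_t^{t+M\varepsilon^2}|\phi|=o(\varepsilon)$, uniformly in $t$.

**Step 1: the tangent space is stationary at almost every time.** Choose a basis of $\ker E_t$ whose components of top weight are linearly independent. As $\varepsilon\to0$, the space $\mathfrak k_{t,\varepsilon}=\delta_{1/\varepsilon}\ker E_t$ converges to the span $\mathfrak h_t$ of these components. So $H_t=\exp\mathfrak h_t$ is invariant under dilations. By Lemma 5 it is a subgroup containing $I$.

We claim that
$$\mathfrak k_{t+\varepsilon^2s',\,\varepsilon}\to\theta_s\mathfrak h_t\qquad\text{as }\varepsilon\to0,\ s'\to s\ge0 .\tag{4}$$
Let $\mathfrak h'$ be a subsequential limit. By Lemma 2(b), $p'=p_{t+\varepsilon^2s'}\approx p_t\cdot\gamma$ with $\gamma\to e^{se_0}$. If $p_t\cdot h_k\approx p_t$, then
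$$p'\cdot(\gamma^{-1}h_k\gamma)\approx p_t\cdot(h_k\gamma)\approx p'.$$
Lemma 5(a) gives $\theta_s\mathfrak h_t\subset\mathfrak h'$. The dimensions agree, which proves (4).

Identify subspaces with their orthogonal projections. By bounded convergence, $\mathfrak k_{\cdot,\varepsilon}\to\mathfrak h_\cdot$ in $L^1[0,T]$. Translation is continuous in $L^1$, so also $\mathfrak k_{\cdot+\varepsilon^2s,\varepsilon}\to\mathfrak h_\cdot$ in $L^1_{\rm loc}[0,T)$. Comparing with (4) for rational $s$, we find that for a.e. $t$,
$$\theta_s\mathfrak h_t=\mathfrak h_t\quad\text{for all }s .$$
For such $t$, (4) and Lemma 5(d) give (G2) for $\varrho$, with $\hat\varrho_t=\|\cdot\|_{H_t}$. The sets $\{\varrho\le\varepsilon\}$ are compact. Thus $\varrho$ is admissible.

Now let $\nu$ be admissible. Replacing $\nu$ by $\nu/a$ divides $\Lambda_t$ by $a_t^2$, so we may take $a\equiv1$. By (G2) with $s=0$, the function $\hat\nu_t$ is homogeneous. It is left $H_t$-invariant by Lemma 5(c), and it is comparable to $\|\cdot\|_{H_t}$ by (G1). Fix $\beta\le1/(2KL)$ with $M_0\beta^2\le1$. For a.e. $t$, Proposition 10 applies and gives functions $u_t^\pm$. The probability defining $\Lambda_t$ lies between them, so $\Lambda_t$ exists and is their common rate.

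**Step 2: one window.** Define
$$P^+_\varepsilon(t,t')=\sup_{y:\ \nu(t,y)\le\varepsilon}\mathbb P_{t,y}\big(\nu(u,X_u)\le\varepsilon\text{ on }[t,t']\big),$$
$$P^-_\varepsilon(t,t')=\inf_{y:\ \varrho(t,y)\le\beta\varepsilon}\mathbb P_{t,y}\big(\nu(u,X_u)\le\varepsilon\text{ on }[t,t'],\ \ \varrho(t',X_{t'})\le\beta\varepsilon\big).$$
For an integer $M\ge1$ put $F^\pm_{M,\varepsilon}(t)=-M^{-1}\log P_\varepsilon^\pm(t,t+M\varepsilon^2)$, extended by 0 for $t>T-M\varepsilon^2$. These functions are Lebesgue measurable, being extrema of Borel functions over sections of Borel sets. They satisfy $0\le F^+\le F^-$.

Nearly extremal starting points have the form $p_t\cdot g_k$, with $\|g_k\|\le K$ for $P^+$ and $\|g_k\|\le\beta$ for $P^-$. Along subsequences, $g_k\to g$. Lemma 4 and (G2) then give, almost surely,
$$\varepsilon^{-1}\nu(t+\varepsilon^2s,X_{t+\varepsilon^2s})\to\hat\nu_t(Z^g_s)\quad\text{uniformly on }[0,M],$$
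and likewise for $\varrho$. By Fatou's lemma, for a.e. $t$,
$$\liminf_{\varepsilon\to0}F^+_{M,\varepsilon}(t)\ge-\frac1M\log u_t^+(M),\qquad\limsup_{\varepsilon\to0}F^-_{M,\varepsilon}(t)\le-\frac1M\log u^-_t(M).\tag{5}$$

We also need a uniform bound. An interval of length at least $\varepsilon^2$ can be cut into equal pieces of length $M_0\varepsilon'^2$, with $\beta\varepsilon\le\varepsilon'\le2\beta\varepsilon$. For small $\varepsilon$, Lemma 8(a) applies to every piece. Since $KL\varepsilon'\le\varepsilon$ and $\varepsilon'/2\le\beta\varepsilon$, we obtain
$$P^-_\varepsilon(t,t')\ge e^{-C'(t'-t)/\varepsilon^2}\qquad\text{whenever }t'-t\ge\varepsilon^2 .\tag{6}$$
In particular $F^-_{M,\varepsilon}\le C'$, with $C'$ independent of $M$.

**Step 3: averaging over the grid.** Let $P_\varepsilon$ be the tube probability. For $\tau\in[0,M\varepsilon^2)$, the Markov property gives
$$-\log P_\varepsilon\ge M\sum_{j\ge0}F^+_{M,\varepsilon}(\tau+jM\varepsilon^2).$$
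For the opposite inequality, use $P^-$ on those windows of the same grid that lie in $[\varepsilon^2,T-\varepsilon^2]$. The two remaining end intervals have lengths in $[\varepsilon^2,(M+1)\varepsilon^2]$, and we use (6) on them. Integrating both inequalities over $\tau$ gives
$$\int_0^TF^+_{M,\varepsilon}\,dt\le-\varepsilon^2\log P_\varepsilon\le\int_0^TF^-_{M,\varepsilon}\,dt+2C'(M+1)\varepsilon^2 .\tag{7}$$

Fix a sequence $\varepsilon\to0$. Along it, put $F_M^+=\liminf F^+_{M,\varepsilon}$ and $F^-_M=\limsup F^-_{M,\varepsilon}$. Then $0\le F^+_M\le F^-_M\le C'$. By (5) and Proposition 10, both functions tend to $\Lambda_t$ a.e. as $M\to\infty$. So $\Lambda$ is measurable and bounded. Apply Fatou's lemma to both sides of (7), and then let $M\to\infty$ by dominated convergence. This gives $-\varepsilon^2\log P_\varepsilon\to\int_0^T\Lambda_t\,dt$. ∎

## 7. Proof of Theorem 3

The distance $d_c$ is the infimum of the lengths $\int|\psi|$ of curves $\dot y=\sum\psi^i\sigma_i(y)$ joining two points. Write $\mathfrak n=\mathfrak f\oplus\mathfrak j$, where $\mathfrak f$ is generated by $e_1,\dots,e_d$. Let $\pi:N\to\exp\mathfrak f$ be the projection with kernel $\exp\mathfrak j$. Let $|\cdot|_c$ be the Carnot–Carathéodory norm on $\exp\mathfrak f$. Choose the gauge
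$$\|e^{\xi+\zeta}\|=|e^\xi|_c+\sum_k|\zeta_k|^{1/k}\qquad(\xi\in\mathfrak f,\ \zeta\in\mathfrak j),$$
where $\zeta_k$ is the component of weight $k$. By the proof of Lemma 5(a), every limit group $H$ contains $\exp\mathfrak j$.

We claim that for every $\alpha\in(0,1)$ there is $q=q(\alpha,n,d,r)$ such that
$$(1-\alpha)\,d_c(x_t,y)\le\varrho(t,y)\le(1+\alpha)\,d_c(x_t,y)\qquad\text{if }\min(\varrho,d_c)\le\kappa_t^{-q}.\tag{8}$$

We use fine sequences whose window is a single time. Take a control of length $O(\varepsilon)$, and let $\delta_\varepsilon f$ be the endpoint of the curve it drives from 1 in $\exp\mathfrak f$. The recursion in Lemma 2, with $V_0$ omitted, shows that this control leads from $p$ to a point $\approx p\cdot f$.

If $d_c(x_t,y)=\varepsilon$, this gives $(t,y)\approx p_t\cdot f$ with $|f|_c\le1+o(1)$. By Lemma 3, $\varrho(t,y)\le(1+o(1))\varepsilon$. This proves the second inequality in (8).

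Suppose now that $\varrho(t,y)=\varepsilon$. Along a subsequence, $\mathfrak k_{t,\varepsilon}$ converges and $(t,y)=p_t\cdot g_k$ with $g_k\to g$ and $\|g\|=1$. Put $f=\pi g$, so that $f\in Hg$ and $|f|_c\le1$. By Lemma 5(c), $(t,y)=p_t\cdot g_k'$ with $g'_k\to f$. From $y$, run the control of a geodesic from $1$ to $\delta_\varepsilon f^{-1}$. It has length at most $\varepsilon$, and it ends at a point $y'$ with $(t,y')\approx p_t\cdot(g_k'f^{-1})$. So $\varrho(t,y')=o(\varepsilon)$.

Hence, for large $q$, every $y$ with $\varrho(t,y)\le\kappa_t^{-q}$ is joined by a curve of length at most $\varrho(t,y)$ to a point $y'$ with $\varrho(t,y')\le\alpha\varrho(t,y)$. Iterating gives a curve from $y$ to $x_t$ of length at most $\varrho(t,y)/(1-\alpha)$. This proves (8).

Taking $\alpha=1/2$ transfers the two-sided estimate of Theorem 1 to $d_c$. Small sublevel sets of $d_c(x_t,y)$ are closed, by weak compactness of the controls. Letting $\alpha\to0$ in (8) shows that $d_c$ is admissible, with limit $\|\cdot\|_{H_t}$.

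The space $H_t\backslash N$, with the fields $\hat\sigma_i$ induced by the $e_i$, is the nilpotent approximation at $x_t$ [Be]. By our choice of gauge, $\|\cdot\|_{H_t}$ is its control distance from the origin. Since $H_t\supset\exp\mathfrak j$, the maps $\theta_s$ act trivially on it. So the tangent generator is $\frac12\sum\hat\sigma_i^2$, and Step 2 of Proposition 10 identifies $\Lambda_t$. ∎

## 8. Proof of Theorem 4

Conditions (A1)–(A3) hold with $\kappa_t=K_0n_t/\lambda_t$, where $K_0=K_0(n,d)$. This function lies in $L(\mu^2,h)$ and is therefore bounded. Let $\nu(t,y)$ be the least $\varepsilon\ge0$ such that
$$y-x_t=\varepsilon\sigma w+\varepsilon^2\sigma^{[2]}z\quad\text{for some }w,z\text{ with }|w|^2+|z|^2\le1,$$
with coefficients evaluated at $p_t$. The event in the theorem is $\{\nu(t,X_t)\le\sqrt{R_t}\ \forall t\le T\}$.

**Lower bound.** For $r=2$ we have $\Phi_{p_t}(e^\xi)=p_t+E_t\xi+O(\kappa_t^2|\xi_1|^2)$, where $\xi_1$ is the component of weight 1. By (A2) in one direction and Lemma 3 in the other, there are universal $q_1,q_2$ such that
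$$\kappa_t^{-q_1}\varrho\le\nu\le\kappa_t^{q_1}\varrho\qquad\text{if }\min(\varrho,\nu)\le\kappa_t^{-q_2}.\tag{9}$$
Put $R^-_t=\inf_s(\kappa_s^{-2q_1}R_s+|t-s|)$. This function is 1-Lipschitz. Since $R\le h$,
$$\mu^{-4q_1-1}\kappa_t^{-2q_1}R_t\le R_t^-\le\kappa_t^{-2q_1}R_t.$$
The lower bound follows from (9) and Theorem 1 applied to $R^-$.

**Upper bound.** We first prove Lemma 8(b) with $\nu$ in place of $\varrho$. If it fails, then as before there is a fine sequence along which, almost surely for large $k$, Lemma 2(a) applies and $\nu(t',X_{t'})\le4\varepsilon$.

Choose a linear form $\ell$ with $|\ell A_{\varepsilon^2}(p_{t'})|=1$. Then $|\ell|=O^*(\varepsilon^{-2})$ and $|\ell(X_{t'}-x_{t'})|\le16$. Lemma 2(a) gives
$$\ell(X_{t'})=\text{const}+\sum_j\alpha_jB^j_1+\sum_{i,j}c_{ij}\int_0^1B^i\circ dB^j+o(1),$$
where $\alpha_j=\varepsilon\,\ell(\sigma_j(t,y))$ and $c_{ij}=\varepsilon^2\ell(\partial_{\sigma_i}\sigma_j(t,y))$.

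We must have $(\alpha,c)\to0$. Otherwise, after normalising and passing to a limit, some nonzero combination of these integrals would be essentially bounded. But such a combination is a nonconstant polynomial in $B_1$ and its Lévy areas, whose joint law has full support.

Comparing the two expansions of $X_{t'}$, around $y$ and around $x_{t'}$, for a single outcome gives $x_{t'}-y=\varepsilon\sigma(t,y)w+O^*(\varepsilon^2)$ with $w$ bounded. Hence
$$\varepsilon\,\ell(\sigma_j(p_{t'}))=\alpha_j+\sum_iw_ic_{ij}+o(1)\to0,\qquad\varepsilon^2\ell([\sigma_i,\sigma_j](p_{t'}))=c_{ij}-c_{ji}+o(1)\to0 .$$
This contradicts the normalisation of $\ell$.

The upper bound of Theorem 1 therefore holds for $\nu$, with the same proof. Apply it to $R^+_t=\sup_s(R_s-|t-s|)$, which is 1-Lipschitz and satisfies $R\le R^+\le\mu R$.

**Exact rate.** The function $\nu$ is continuous, and (9) gives (G1). For (G2), fix $t<T$, put $p'=p_{t+\varepsilon^2s}$, and let
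$$T_\varepsilon=\varepsilon^{-1}(\mathrm{Id}-\Pi)+\varepsilon^{-2}\Pi .$$
We have $\Pi\sigma(p_t)=0$ and $p'-p_t=o(\varepsilon)$. Hence, locally uniformly in $(s,g)$,
$$T_\varepsilon\,\varepsilon\sigma(p')\to\sigma,\qquad T_\varepsilon\,\varepsilon^2\sigma^{[2]}(p')\to\Pi\sigma^{[2]},$$
$$T_\varepsilon\big(\Phi_{p'}(\delta_\varepsilon g)-p'\big)\to y(g):=\sum_ig^{e_i}\sigma_i+\Pi\sum_{i,j}g^{e_ie_j}\partial_{\sigma_i}\sigma_j .$$

The matrix $(\sigma,\Pi\sigma^{[2]})$ has full rank. The least parameter in the definition of $\nu$ depends continuously on the vector and on the full-rank matrix. So (G2) holds, and
$$\hat\nu_t(g)\le1\iff|y(g)|_{(\sigma,\Pi\sigma^{[2]})}\le1.$$
Finally $y(Z_s)=Y_s$, and Theorem 2 applies. ∎

## References

[BC] V. Bally, L. Caramellino, *Tubes estimates for diffusion processes under a local Hörmander condition of order one*, arXiv:1202.4771.

[BCP] V. Bally, L. Caramellino, P. Pigato, *Diffusions under a local strong Hörmander condition. Part II: tube estimates*, arXiv:1607.04544.

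[BFM] V. Bally, B. Fernández, A. Meda, *Estimates for the probability that Itô processes remain near a path*, Stochastic Process. Appl. 121 (2011).

[Be] A. Bellaïche, *The tangent space in sub-Riemannian geometry*, in Sub-Riemannian Geometry, Progr. Math. 144, Birkhäuser, 1996.

[BA] G. Ben Arous, *Flots et séries de Taylor stochastiques*, Probab. Theory Related Fields 81 (1989).

[CG1] M. Carfagnini, M. Gordina, *Dirichlet sub-Laplacians on homogeneous Carnot groups: spectral properties, asymptotics, and heat content*, arXiv:2202.10410.

[CG2] M. Carfagnini, M. Gordina, *On the Onsager–Machlup functional for the Brownian motion on the Heisenberg group*, arXiv:1908.09182.

[CGT] M. Carfagnini, M. Gordina, A. Teplyaev, *Dirichlet metric measure spaces: spectrum, irreducibility, and small deviations*, arXiv:2409.07425.

[DM] F. Delarue, S. Menozzi, *Density estimates for a random noise propagating through a chain of differential equations*, J. Funct. Anal. 259 (2010).

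[FK] T. Fujita, S. Kotani, *The Onsager–Machlup function for diffusion processes*, J. Math. Kyoto Univ. 22 (1982).

[IK] K. Ichihara, H. Kunita, *A classification of the second order degenerate elliptic operators and its probabilistic characterization*, Z. Wahrsch. Verw. Gebiete 30 (1974).

[KS] S. Kusuoka, D. Stroock, *Applications of the Malliavin calculus, III*, J. Fac. Sci. Univ. Tokyo 34 (1987).

[NSW] A. Nagel, E. M. Stein, S. Wainger, *Balls and metrics defined by vector fields I*, Acta Math. 155 (1985).

[P] P. Pigato, *Tube estimates for diffusion processes under a weak Hörmander condition*, arXiv:1412.4917.

[RS] L. P. Rothschild, E. M. Stein, *Hypoelliptic differential operators and nilpotent groups*, Acta Math. 137 (1976).

[SV] D. Stroock, S. R. S. Varadhan, *On the support of diffusion processes with applications to the strong maximum principle*, Proc. Sixth Berkeley Symp., vol. III, 1972.

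[S] H. J. Sussmann, *A general theorem on local controllability*, SIAM J. Control Optim. 25 (1987).

[TW] Y. Takahashi, S. Watanabe, *The probability functionals (Onsager–Machlup functions) of diffusion processes*, Lecture Notes in Math. 851, Springer, 1981.

[WCD] W. Wu, Y. Chao, J. Duan, *Onsager–Machlup theory and transition pathways for degenerate stochastic systems with multiplicative noise*, arXiv:2611.11270.
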